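\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Mb}{\overline{M}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tensor}{\otimes}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\RH}{\mathit{RH}}
\newcommand{\GW}{\mathit{GW}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gromov-Witten Classes and the Tautological Ring]
{The Span of Gromov-Witten Classes and the Relations between
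Gravitational Correlators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for all $g$ and $n$ the tautological cohomology ring of $\Mb_{g,n}$ is spanned by the Gromov-Witten classes of products of projective lines. This is the converse of the conjecture of Levine and Pandharipande that Gromov-Witten classes are always tautological. More generally, any semisimple cohomological field theory with a non-zero rotation coefficient generates all tautological classes by products and forgetful push-forwards, without any gluing. We deduce that a tautological class which yields a relation between the gravitational correlators of all smooth projective varieties is numerically trivial. In genus zero and one this determines all such relations. We prove the same for the extension of the operad by two-point correlators, and we show that Kausz's algebra of zollstocks acts faithfully.
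\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the splitting axiom, every relation between tautological classes on $\Mb_{g,n}$ yields a polynomial relation between the gravitational correlators of an arbitrary smooth projective variety. The WDVV equation, the topological recursion relations and the equations of \cite{Getzler}, \cite{BP}, \cite{KL} all arise in this way. Following a suggestion of Manin, Kausz \cite{Kausz} enlarged the genus zero operad by a first term $\Mt_{0,2}$ which accounts for descendants, and he noted that his construction had not produced any new relation. One would like to know whether there are new relations of this kind at all. In other words, one asks how much of the tautological ring $\RH^*(\Mb_{g,n})\subset H^*(\Mb_{g,n},\Q)$, and of its extension, is seen by the Gromov-Witten theory of actual varieties.

In this paper we show that the whole tautological ring is seen, and that products of projective lines suffice. For a smooth projective variety $X$ let $\GW_{g,n}(X)$ be the linear span of the classes in $H^*(\Mb_{g,n},\Q)$ which are push-forwards of
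$$
\operatorname{ev}^*(y_1\tensor\dots\tensor y_{n+m})\cap
[\Mb_{g,n+m}(X^k,\beta)]^{\mathrm{vir}},
\qquad k,m\geq 0,\quad y_i\in H^*(X^k,\Q).
$$
Our main result (Theorem \ref{span}) is the equality
$$
\GW_{g,n}(\Pp^1)=\RH^*(\Mb_{g,n})
\qquad\text{for all $g,n$ with $2g-2+n>0$.}
$$
Here $\Pp^1$ may be replaced by any variety of positive dimension whose quantum cohomology is generically semisimple.

Earlier work concerns the inclusion from left to right. Levine and Pandharipande \cite{LP} conjectured that the Gromov-Witten classes of every smooth projective variety are tautological. This is known for toric varieties \cite{GP1}, for varieties with semisimple quantum cohomology \cite{Teleman}, for curves \cite{FP}, \cite{Janda}, for complete intersections in projective space \cite{ABPZ}, and for varieties which degenerate into sufficiently simple pieces \cite{MR}. The new assertion is the opposite inclusion. Its difficulty is that the tautological ring is defined by means of push-forward along the clutching morphisms, whereas the axioms of Gromov-Witten theory only describe the pull-back. In particular, the axioms give no way of isolating a boundary stratum whose dual graph has cycles.

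In \S\ref{section semisimple} we recall the Givental-Teleman formula, which writes a semisimple cohomological field theory as a sum over coloured stable graphs. There we also state the general form of the result (Theorem \ref{generate}): as soon as two colours interact, the theory generates the whole tautological ring by products and forgetful push-forwards. The proof occupies \S\S\ref{section psi}--\ref{section strata}. We first generate the $\psi$-classes. We use them to prescribe the colour of each marked point and the Euler characteristic of the part of the curve which carries a given colour. Then we embed a subdivision of a given graph into the cube of colours of a tensor power of the theory. This singles out the corresponding stratum up to strata with fewer cycles. The application to Gromov-Witten classes is made in \S\ref{section GW}.

By \cite{Kausz}, \S8, the homology of the stack $\Mt_{0,2}$ of ``zollstocks'' is a free algebra without unity. Its generators correspond to the genus zero two-point descendant operators $S_1,S_2,\dots$. In \S\ref{section two-point} we show that these operators satisfy no universal polynomial identity, so that this algebra acts faithfully (Corollary \ref{faithful}).

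In \S\ref{section relations} we combine the two results. Let $\Fc$ be the free algebra with unity on these generators, and let $N_{g,n}$ be the kernel of the intersection pairing on $\RH^*(\Mb_{g,n})$. Each element of $\RH^*(\Mb_{g,n})\tensor\Fc^{\tensor n}$ defines a polynomial in gravitational correlators. We show in Theorem \ref{relations} that this polynomial vanishes for all products of projective lines if and only if the element lies in
$$
N_{g,n}\tensor\Fc^{\tensor n}.
$$
For $g\leq 1$ it follows that every relation of this kind which holds for all smooth projective varieties comes from the WDVV relation and Getzler's relation (Corollary \ref{low genus}).

We do not prove the conjecture of Levine and Pandharipande. For $g\geq 2$ the space $N_{g,n}$ can be non-zero \cite{PT}, and we leave it open whether its elements give relations for all varieties, as that conjecture predicts. What we prove is that no other elements do. The relations which we classify are those of Definition \ref{def relation}. They do not include relations which use the Hodge grading of the target, such as the Virasoro constraints (cf. \cite{LW}).

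\section{Semisimple field theories}
\label{section semisimple}

Let $K$ be an algebraically closed field of characteristic zero. Until the end of \S\ref{section strata}, cohomology has coefficients in $K$. The \emph{degree} of a class is half its cohomological degree. The letter $\pi$ denotes any morphism between moduli stacks of stable curves which forgets marked points.

For a stable graph $\Gamma$ let $\xi_\Gamma:\prod_v\Mb_{g(v),n(v)}\to\Mb_{g,n}$ be the clutching morphism and let $b(\Gamma)$ be the first Betti number of $\Gamma$. For a vertex $v$ put $\chi(v):=2g(v)-2+n(v)\geq 1$. If $\alpha$ is a polynomial in the $\kappa$-classes of the vertices and the $\psi$-classes of the half-edges and legs, we write $[\Gamma,\alpha]:=\xi_{\Gamma*}\alpha$ and $[\Gamma]:=[\Gamma,1]$. These classes span $\RH^*(\Mb_{g,n})$ (cf. \cite{GP2}, Appendix A).

By a \emph{field theory} we mean a cohomological field theory with unit
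$$
\Omega_{g,n}:H^{\tensor n}\to H^{\mathrm{even}}(\Mb_{g,n})
$$
on a finite-dimensional $K$-vector space $H$ with a non-degenerate symmetric form $(\ ,\ )$, as in \cite{PPZ}. It defines a product and a four-point function by
$$
(x*y,z):=\Omega_{0,3}(x,y,z),
\qquad
F:=\int_{\Mb_{0,4}}\Omega_{0,4}.
$$
The theory is \emph{semisimple} if $H$ has an orthonormal basis $(f_c)_{c\in C}$ such that $f_c*f_d=0$ for $c\neq d$ and $f_c*f_c=\theta_cf_c$ with $\theta_c\neq 0$. We call the elements of $C$ \emph{colours}. A \emph{coloured graph} is a stable graph together with a colour $c(v)$ for each vertex $v$. Half-edges and legs inherit the colour of their vertex.

We need the following form of the classification of semisimple theories.

\begin{theorem}[Givental \cite{Givental}, Teleman \cite{Teleman}]
\label{GT}
Let $\Omega$ be a semisimple field theory. There are constants $a_{c,j}\in K$ and a series $A(z)=1+A_1z+\dots$ of $C\times C$-matrices with $A(z)A(-z)^t=1$, such that
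$$
\Omega_{g,n}(x_1,\dots,x_n)=\sum_\Delta\frac{1}{|\Aut\Delta|}
\Bigl[\Delta,\ W_\Delta\prod_{i=1}^n\bigl(f_{c(i)},A(\psi_i)x_i\bigr)\Bigr].
$$
Here $\Delta$ runs through the isomorphism classes of coloured graphs of genus $g$ with $n$ legs, and
\begin{gather*}
W_\Delta:=\prod_{v}\theta_{c(v)}^{\chi(v)}
\exp\Bigl(\sum_{j\geq 1}a_{c(v),j}\,\kappa_{v,j}\Bigr)
\prod_{\text{edges }\{h,h'\}}B_{c(h)c(h')}(\psi_h,\psi_{h'}),
\\
B(z,w):=\frac{1-A(z)A(w)^t}{z+w}.
\end{gather*}
\end{theorem}

This is the graph sum of \cite{PPZ}, \S2, where $A$ is the inverse of the $R$-matrix. We have written the translation at each vertex as an exponential of $\kappa$-classes, as in \cite{Teleman}.

Put $\gamma_{cd}:=B_{cd}(0,0)=-(A_1)_{cd}$. For $c\neq d$ these numbers are called the \emph{rotation coefficients} of $\Omega$.

For a non-empty proper subset $U$ of $\{1,\dots,n\}$ and $0\leq l\leq g$, let $\delta_{l,U}$ be the class of the boundary divisor whose general curve has a component of genus $l$ carrying exactly the markings in $U$. In the unstable cases we put $\delta_{0,\{i\}}:=\delta_{g,\{1,\dots,n\}\setminus\{i\}}:=-\psi_i$.

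\begin{lemma}
\label{degree one}
Let $c\neq d$. If one inserts $f_c$ into $\Omega_{g,n}$ at the markings in $U$ and $f_d$ at the others, the result is
$$
\gamma_{cd}\sum_{l=0}^g\theta_c^{2l-1+|U|}\,
\theta_d^{2(g-l)-1+n-|U|}\,\delta_{l,U}
+\text{(terms of degree $\geq 2$)}.
$$
If one inserts basis vectors of at least three different colours, there are no terms of degree $\leq 1$.
\end{lemma}

\begin{proof}
In Theorem \ref{GT} each edge contributes at least one to the degree. So does each leg whose colour differs from that of the inserted vector. In degree $\leq 1$ there remain the graphs with one edge and no such leg, and those with no edge and one such leg. These give the stated terms. With three colours there are no such graphs.
\end{proof}

In particular, for pairwise different colours $c,d,e$ we have
\begin{equation}
\label{four point}
\begin{gathered}
F(f_c,f_c,f_d,f_d)=\theta_c\theta_d\gamma_{cd},
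\qquad
F(f_c,f_c,f_c,f_d)=-\theta_c^2\gamma_{cd},
\\
F(f_c,f_d,f_e,\ \cdot\ )=0.
\end{gathered}
\end{equation}

For a finite set $J$, the tensor power $\Omega^{\tensor J}$ is the field theory on $H^{\tensor J}$ whose value on decomposable tensors is the cup product of the values of the factors. It is semisimple with set of colours $C^J$, where $f_c=\bigotimes_jf_{c_j}$ and $\theta_c=\prod_j\theta_{c_j}$.

\begin{lemma}
\label{cube}
Let $c,d\in C^J$. If $c$ and $d$ differ only in the place $j$, then the rotation coefficient $\gamma_{cd}$ of $\Omega^{\tensor J}$ equals $\gamma_{c_jd_j}$. If they differ in at least two places, it is zero.
\end{lemma}

\begin{proof}
By \eqref{four point} we have
$$
\theta_c\theta_d\gamma_{cd}=
\int_{\Mb_{0,4}}\prod_{j\in J}
\Omega_{0,4}(f_{c_j},f_{c_j},f_{d_j},f_{d_j}).
$$
The constant term of the $j$-th factor is $\theta_{c_j}^2$ if $c_j=d_j$, and zero otherwise. Since $\Mb_{0,4}$ is a curve, the lemma follows.
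\end{proof}

\begin{definition}
A semisimple field theory is \emph{coupled} if one of its rotation coefficients is non-zero. A \emph{system} $G$ is a family of graded $K$-subalgebras $G_{g,n}\subset H^*(\Mb_{g,n})$, containing $1$, which is stable under renumbering the marked points and under the maps $\pi_*$.
\end{definition}

We do not require a system to be stable under push-forward along the clutching morphisms.

\begin{theorem}
\label{generate}
Let $\Omega$ be a coupled semisimple field theory. The smallest system which contains all values of $\Omega$ is the system of tautological rings $\RH^*(\Mb_{g,n})$.
\end{theorem}

The tautological rings form a system, and they contain the values of $\Omega$ by Theorem \ref{GT}. The other inclusion will follow from Lemmas \ref{divisors} to \ref{decorated}. In the next three sections we fix a system $G$ which contains the values of $\Omega$, and two colours $c_0\neq c_1$ with $\gamma_{c_0c_1}\neq 0$.

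\section{The $\psi$-classes}
\label{section psi}

Put $\rho:=(\theta_{c_0}/\theta_{c_1})^2$. Since $G$ is graded, Lemma \ref{degree one} shows that it contains the classes
$$
L_U:=\sum_{l=0}^g\rho^l\delta_{l,U}.
$$
We separate the terms of this sum.

\begin{lemma}
\label{divisors}
If $|U|\geq 2$ and $n-|U|\geq 2$, then $\delta_{l,U}\in G_{g,n}$ for all $l$.
\end{lemma}

\begin{proof}
Let $x$ be an additional marking and let $\pi$ forget $x$. We claim that
\begin{equation}
\label{fibre degree}
\pi_*\bigl(L_{\{x\}}\cdot\delta_{l,U\cup\{x\}}\bigr)
=-(2l-1+|U|)\,\delta_{l,U}.
\end{equation}
Indeed, the source of the clutching morphism for $\delta_{l,U\cup\{x\}}$ is a family of curves over the source of the clutching morphism for $\delta_{l,U}$. So we have to compute the degree of $L_{\{x\}}$ on a general fibre, which is a smooth curve of genus $l$ with $|U|+1$ special points. On this fibre $\psi_x$ has degree $2l-1+|U|$. The divisors $\delta_{l',\{x\}}$ with $l'\geq 1$ do not meet it, since none of the curves which it parametrises has a node separating $x$ from all other markings. This proves \eqref{fibre degree}.

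Starting from the classes $L_U$, we see by induction on $m$ that for every $m\geq 0$ and all $n,U$ as in the lemma there is a polynomial $p_m$ of degree exactly $m$ with $\sum_l\rho^lp_m(l)\,\delta_{l,U}\in G_{g,n}$. Every function on $\{0,\dots,g\}$ is a linear combination of $p_0,\dots,p_g$, and $\rho\neq 0$. The lemma follows.
\end{proof}

\begin{lemma}
\label{psi}
For $n\geq 3$ we have $\psi_1,\dots,\psi_n\in G_{g,n}$.
\end{lemma}

\begin{proof}
We have $\psi_i=-\pi_*\bigl(\delta_{0,\{i,x\}}^2\bigr)$, and Lemma \ref{divisors} applies to $\delta_{0,\{i,x\}}$.
\end{proof}

\section{Prescribing the colours}
\label{section colours}

Let $J$ be a finite set. Since $G$ is closed under products, it contains the values of $\Omega^{\tensor J}$. We apply Theorem \ref{GT} to this theory. In this section and the next, colours are elements of $C^J$, and the symbols $A$, $a_{c,j}$, $W_\Delta$ refer to $\Omega^{\tensor J}$.

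\begin{definition}
Let $p:\{1,\dots,n\}\to C^J$ and $\chi:C^J\to\N_0$ be maps. A coloured graph has \emph{type} $(p,\chi)$ if its $i$-th leg has colour $p(i)$ for every $i$, and if
$$
\sum_{v:\,c(v)=c}\chi(v)=\chi(c)
\qquad\text{for every colour $c$.}
$$
For fixed $g$ we put
$$
Z(p,\chi):=\sum_{\Delta\text{ of type }(p,\chi)}
\frac{1}{|\Aut\Delta|}[\Delta,W_\Delta]
\quad\in H^*(\Mb_{g,n}).
$$
\end{definition}

\begin{lemma}
\label{types}
For $n\geq 3$ we have $Z(p,\chi)\in G_{g,n}$ for all $p$ and $\chi$.
\end{lemma}

\begin{proof}
Extend $\Omega^{\tensor J}_{g,n}$ linearly over the $\psi$-classes. Theorem \ref{GT} gives
$$
\sum_\chi Z(p,\chi)=
\Omega^{\tensor J}_{g,n}\bigl(A(\psi_1)^{-1}f_{p(1)},\dots,
A(\psi_n)^{-1}f_{p(n)}\bigr).
$$
By Lemma \ref{psi} this finite sum lies in $G$. We have to separate its terms.

Let $c$ be a colour and let $x$ be an additional marking. Extend $p$ to $p'$ by $p'(x):=c$, let $1_c$ be the indicator function of $c$, and put
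$$
\sigma_c(z):=\theta_c^{-1}\,z\,\exp\Bigl(-\sum_{j\geq 1}a_{c,j}z^j\Bigr).
$$
We claim that
\begin{equation}
\label{dilaton}
\pi_*\bigl(\sigma_c(\psi_x)\,Z(p',\chi+1_c)\bigr)=\chi(c)\,Z(p,\chi).
\end{equation}
The graphs in which $x$ lies on a trivalent vertex of genus zero are annihilated by $\psi_x$. The other graphs of type $(p',\chi+1_c)$ correspond, compatibly with automorphisms, to pairs consisting of a graph $\Delta$ of type $(p,\chi)$ and a vertex $v$ of $\Delta$ of colour $c$, to which $x$ is attached. On the moduli stack belonging to this vertex we have
$$
\kappa_j=\pi^*\kappa_j+\psi_x^j,
\qquad
\psi_x\psi_h^a=\psi_x\,\pi^*\psi_h^a\quad(h\neq x).
$$
Hence $\sigma_c(\psi_x)$ times the weight of the new graph equals $\psi_x\,\pi^*W_\Delta$. Its push-forward is $\chi(v)W_\Delta$. Summing over $v$ gives \eqref{dilaton}.

Let $u$ be a function of $\chi$. If $\sum_\chi u(\chi)Z(p',\chi)$ lies in $G$, then by \eqref{dilaton} so does $\sum_\chi\chi(c)\,u(\chi+1_c)\,Z(p,\chi)$. Starting from $u=1$, we find that for all $p$ and all integers $m_c\geq 0$ the class
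$$
\sum_\chi\ \Bigl(\prod_c\ \prod_{i=0}^{m_c-1}(\chi(c)+i)\Bigr)Z(p,\chi)
$$
lies in $G$. The coefficients which appear here span the space of all polynomials in the numbers $\chi(c)$. The lemma follows by interpolation.
\end{proof}

\section{Boundary strata}
\label{section strata}

Let $T_b$ be the span of all classes $[\Gamma,\alpha]$ with $b(\Gamma)\leq b$, for all $g$ and $n$. Thus $T_{-1}=0$. We will prove $T_b\subset G$ by induction on $b$.

A \emph{bead} is a vertex of genus zero with one leg and two other half-edges. If $\Gamma'$ arises from $\Gamma$ by inserting a bead with a new leg into an edge, and if $\pi$ forgets the new marking, then
\begin{equation}
\label{bead}
b(\Gamma')=b(\Gamma)
\qquad\text{and}\qquad
\pi_*[\Gamma',\alpha]=[\Gamma,\alpha].
\end{equation}

\begin{lemma}
\label{undecorated}
If $T_{b-1}\subset G$, then $[\Gamma]\in G$ for every stable graph $\Gamma$ with $b(\Gamma)=b$.
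\end{lemma}

\begin{proof}
If $\Gamma$ has no edges, then $[\Gamma]=1$. So let $r\geq 1$ be the number of its edges. By \eqref{bead} we may assume that no edge joins a vertex to itself. Let $\Gamma'$ arise from $\Gamma$ by inserting three beads into every edge. It has $4r$ edges and at least three legs, and it suffices to show that $[\Gamma']\in G$.

Let $J$ be the disjoint union of the set of vertices and the set of edges of $\Gamma$. We identify a subset of $J$ with the colour in $C^J$ which takes the value $c_1$ on the subset and $c_0$ on its complement. We colour $\Gamma'$ as follows. If $\epsilon$ is an edge of $\Gamma$ from $v$ to $w$, then the five vertices of $\Gamma'$ along $\epsilon$ receive the colours
\begin{equation}
\label{path}
\{v\},\qquad\{v,\epsilon\},\qquad\{v,\epsilon,w\},\qquad
\{\epsilon,w\},\qquad\{w\}.
\end{equation}
Different vertices of $\Gamma'$ get different colours. Two of these colours differ in exactly one place if and only if the vertices are adjacent in $\Gamma'$. By Lemma \ref{cube}, the rotation coefficient of two of them is therefore $\gamma_{c_0c_1}$ if the vertices are adjacent, and zero otherwise.

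Let $(p,\chi)$ be the type of the coloured graph $\Gamma'$. By Lemma \ref{types}, the component of degree $4r$ of $Z(p,\chi)$ lies in $G$. Let $\Delta$ be a coloured graph which contributes to this component. The colours occurring in $\Delta$ are those with $\chi(c)>0$, that is, those of $\Gamma'$. So $\Delta$ has at least as many vertices as $\Gamma'$. For reasons of degree it has at most $4r$ edges. Hence $b(\Delta)\leq b$. If $b(\Delta)<b$, the contribution of $\Delta$ lies in $T_{b-1}\subset G$.

Assume that $b(\Delta)=b$. Then $\Delta$ has exactly one vertex of each colour of $\Gamma'$ and exactly $4r$ edges. Only the constant term of $W_\Delta$ contributes. This term vanishes unless each edge between different vertices of $\Delta$ joins colours which are adjacent in $\Gamma'$, so we assume that this is the case. Consider a vertex of $\Delta$ which has one of the three middle colours in \eqref{path}. It satisfies $\chi=1$, it has exactly one leg, and it is joined to another vertex because $\Delta$ is connected. So it is a bead, and both of its other half-edges lead to other vertices.

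Let $m_0,\dots,m_3$ be the numbers of edges of $\Delta$ between consecutive colours in \eqref{path}. We have just seen that
$$
m_0+m_1=m_1+m_2=m_2+m_3=2.
$$
If $m_1=2$, the first two beads form a connected component of $\Delta$. If $m_1=0$, the last two do. Both are impossible, so all $m_i$ equal $1$. Letting $\epsilon$ vary, we have accounted for all $4r$ edges of $\Delta$. The legs are determined by $p$, and then the genera are determined by $\chi$. Thus $\Delta=\Gamma'$.

The coloured graph $\Gamma'$ has no non-trivial automorphisms, and its contribution is
$$
\gamma_{c_0c_1}^{4r}\prod_c\theta_c^{\chi(c)}\cdot[\Gamma'].
$$
The coefficient is non-zero, so $[\Gamma']\in G$.
\end{proof}

\begin{lemma}
\label{decorated}
If $[\Gamma]\in G$ for all $\Gamma$ with $b(\Gamma)\leq b$, then $T_b\subset G$.
\end{lemma}

\begin{proof}
First let $\alpha$ be a monomial in the $\psi$-classes of half-edges which belong to edges. We show by induction on the degree of $\alpha$ that $[\Gamma,\alpha]\in G$ whenever $b(\Gamma)\leq b$. So let $\epsilon=\{h,h'\}$ be an edge of $\Gamma$; we have to pass from $\alpha$ to $\psi_h\alpha$. By \eqref{bead} we may assume that $h'$ belongs to a bead, so that $\psi_{h'}=0$.

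We introduce two new legs $x,y$ and the following graphs.
\begin{itemize}
\item $\Gamma_1$ arises by inserting into $\epsilon$ one vertex of genus zero which carries both $x$ and $y$.
\item $\Gamma_2$ arises by inserting into $\epsilon$ two beads with legs $x$ and $y$, the first one next to $h$. Exchanging $x$ and $y$ gives a graph $\Gamma_2'$.
\item $\Gamma_0$ arises from $\Gamma_2$ by contracting all edges except the two at the bead with leg $x$.
\end{itemize}
All of them have first Betti number $\leq b$. Hence $[\Gamma_0]\cdot[\Gamma_1,\alpha]\in G$, by the assumption and the induction hypothesis.

By \cite{GP2}, Appendix A, this product is a sum over graphs together with contractions onto $\Gamma_0$ and onto $\Gamma_1$, such that each edge survives in at least one of the two. Each edge which survives in both contributes the negative of the sum of its two $\psi$-classes. In such a graph $x$ must lie on a bead, so the only possibilities are $\Gamma_2$ and $\Gamma_2'$. In either case exactly one edge survives in both contractions. Its factor is $-\psi_h$ for $\Gamma_2$, and $-\psi_{h'}=0$ for $\Gamma_2'$. Thus the product is a negative integer times $[\Gamma_2,\psi_h\alpha]$. Forgetting $x$ and $y$, we obtain $[\Gamma,\psi_h\alpha]\in G$.

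By Lemma \ref{psi} we may also allow $\psi$-classes of legs in $\alpha$, provided that $\Gamma$ has at least three legs. This proviso can be dropped, since attaching a leg $x$, multiplying by $\psi_x$ and forgetting $x$ multiplies $[\Gamma,\alpha]$ by a positive integer.

Finally, attach legs $x_1,\dots,x_m$ to vertices $v_1,\dots,v_m$, multiply by $\prod_i\psi_{x_i}^{j_i+1}$ with $j_i\geq 1$, and forget these legs. The result is $[\Gamma,\alpha\prod_i\kappa_{v_i,j_i}]$ plus terms with fewer than $m$ factors $\kappa$. Induction on $m$ completes the proof.
\end{proof}

Lemmas \ref{undecorated} and \ref{decorated} show that $T_b\subset G$ for all $b$. This proves Theorem \ref{generate}.

\section{The Gromov-Witten classes of powers of a variety}
\label{section GW}

Let $X$ be a smooth connected complex projective variety. Let $I_{g,n,\beta}(y_1,\dots,y_n)\in H^*(\Mb_{g,n},\Q)$ be its Gromov-Witten classes, where $\beta$ is an effective numerical curve class. Let $t=\sum_it^i\phi_i$ be the general element of $H^*(X,\C)$, written in a homogeneous basis. Let $\Lambda_X:=\C[[Q,t]]$ be the ring of formal series in the symbols $Q^\beta$ and the variables $t^i$. The classes
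$$
\Omega^X_{g,n}(y_1,\dots,y_n):=\sum_{\beta,m}\frac{Q^\beta}{m!}\,
\pi_*I_{g,n+m,\beta}(y_1,\dots,y_n,t,\dots,t)
$$
form a cohomological field theory with unit over $\Lambda_X$. Its product is the big quantum product, and
\begin{equation}
\label{derivative}
\partial_y\Omega^X_{g,n}(y_1,\dots,y_n)=
\pi_*\Omega^X_{g,n+1}(y_1,\dots,y_n,y).
\end{equation}
If $X$ has odd cohomology, the usual sign rules apply. This will not be the case in any of the calculations below.

We give $Q^\beta$ the \emph{weight} $c_1(X)\cdot\beta$ and $t^i$ the weight $1-\deg\phi_i$. By the dimension axiom, for homogeneous $y_i$ the component of degree $r$ of $\Omega^X_{g,n}(y_1,\dots,y_n)$ has weight
\begin{equation}
\label{weight}
\sum_i\deg y_i+(g-1)\dim X-r.
\end{equation}

Recall from the introduction that $\GW_{g,n}(X)$ is the $\Q$-span of the classes $\pi_*I_{g,n+m,\beta}(y_1,\dots,y_{n+m})$ of all powers $X^k$, $k\geq 0$.

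\begin{lemma}
\label{products}
(a) The spaces $\GW_{g,n}(X)$ are graded subalgebras. They are stable under renumbering the marked points and under $\pi_*$.

(b) On the locus $t=t_Y\tensor 1+1\tensor t_Z$ we have $\Omega^{Y\times Z}=\Omega^Y\tensor\Omega^Z$.
\end{lemma}

\begin{proof}
Let $\pi_1$ and $\pi_2$ be the morphisms from $\Mb_{g,n+a+b}$ to $\Mb_{g,n+a}$ and $\Mb_{g,n+b}$ which forget complementary sets of the last $a+b$ markings. Together they give a birational morphism onto the fibre product over $\Mb_{g,n}$. By flat base change and the projection formula,
$$
\pi_*(\pi_1^*\alpha_1\cdot\pi_2^*\alpha_2)=\pi_*\alpha_1\cdot\pi_*\alpha_2.
$$
Pulling back a Gromov-Witten class along $\pi_i$ amounts to inserting the unit. By the product formula \cite{Behrend}, the Gromov-Witten classes of $Y\times Z$ with decomposable insertions are the products of those of $Y$ and $Z$. This gives closedness under products, and the rest of (a) is clear. Expanding each insertion $t$ into its two summands gives (b), which is due to Kaufmann \cite{Kaufmann} in genus zero.
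\end{proof}

We say that $X$ has \emph{generically semisimple} quantum cohomology if it has no odd cohomology and $\Omega^X$ is semisimple over an algebraic closure $K$ of the fraction field of $\Lambda_X$. For instance, $\Pp^1$ has this property.

\begin{theorem}
\label{span}
Let $X$ be a smooth connected projective variety of positive dimension with generically semisimple quantum cohomology. Then
$$
\GW_{g,n}(X)=\RH^*(\Mb_{g,n})
\qquad\text{whenever $2g-2+n>0$.}
$$
\end{theorem}

\begin{proof}
By Theorem \ref{GT} the values of $\Omega^X$ are tautological, and hence so are their coefficients. The product formula then shows that $\GW_{g,n}(X)\subset\RH^*(\Mb_{g,n})$.

By Lemma \ref{products}, the spaces $\GW_{g,n}(X)\tensor K$ form a system which contains the values of $\Omega^X$. In view of Theorem \ref{generate} it remains to see that $\Omega^X$ is coupled. This is a standard calculation (cf. \cite{Dubrovin}, Lecture 3). Let $\mu$ be the operator $\deg-\frac12\dim X$ on $H^*(X)$, and let $E:=c_1(X)+\sum_i(1-\deg\phi_i)t^i\phi_i$. By \eqref{derivative}, \eqref{weight} and the divisor equation,
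$$
F(x,y,z,E)=(\mu x*y,z)+(x*\mu y,z)+(x*y,\mu z)+\tfrac12\dim X\cdot(x*y,z).
$$
For $c\neq d$ this gives
$$
F(f_c,f_c,f_d,E)=\theta_c\,(f_c,\mu f_d).
$$
By \eqref{four point} the left hand side vanishes if $\gamma_{cd}=0$. But $\mu$ is skew-symmetric, and it is non-zero because $\dim X>0$. So $(f_c,\mu f_d)\neq 0$ for some $c\neq d$, and then $\gamma_{cd}\neq 0$.
\end{proof}

\begin{corollary}
The Gromov-Witten classes of a smooth projective variety are tautological if and only if they lie in the spaces $\GW_{g,n}(\Pp^1)$.
\end{corollary}

\section{The algebra of two-point operators}
\label{section two-point}

Define operators $S_0:=1$ and $S_1,S_2,\dots$ on $H^*(X)\tensor\Lambda_X$ by
$$
(S_ax,y):=\sum_{\beta,m}\frac{Q^\beta}{m!}\,
\langle\tau_{a-1}x,y,t,\dots,t\rangle_{0,m+2,\beta},
$$
where unstable terms are omitted. The operator $S_a$ raises the sum of degree and weight by $a$. The series $S(u):=\sum_aS_au^a$ has the following standard properties (cf. \cite{Givental}).
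\begin{itemize}
\item[(S1)] $\partial_yS(u)=u\,(y*)\,S(u)$.
\item[(S2)] $S(u)^{-1}=S(-u)^t$, where the transpose is taken with respect to the Poincar\'e pairing.
\item[(S3)] Let $L$ be a divisor class. Replacing $t$ by $t+\tau L$ has the same effect on $S(u)$ as replacing $Q^\beta$ by $e^{\tau L\cdot\beta}Q^\beta$ and multiplying from the right by $\exp(u\tau\,L\cup)$.
\end{itemize}
By (S1) and (S3), the derivation $Q^\beta\mapsto(L\cdot\beta)Q^\beta$ sends $S_a$ to $(L*)S_{a-1}-S_{a-1}(L\cup)$. For ample $L$ this determines the $S_a$ recursively from the quantum product and from the value $\exp(u\,t\cup)$ of $S(u)$ at $Q=0$. Together with Lemma \ref{products} (b) this gives
\begin{equation}
\label{S product}
S^{Y\times Z}(u)=S^Y(u)\tensor S^Z(u)
\qquad\text{for $t=t_Y\tensor 1+1\tensor t_Z$.}
\end{equation}

Let $\Fc:=\C\langle s_1,s_2,\dots\rangle$ be the free algebra with $\deg s_a=a$, and put $s_0:=1$. It acts on $H^*(X)\tensor\Lambda_X$ by $s_a\mapsto S_a$. By \cite{Kausz}, \S8, its augmentation ideal is isomorphic to the homology of $\Mt_{0,2}$ with the clutching product and complex coefficients.

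Let $R_k$ be the dual of the space of elements of degree $\leq k$ in $\Fc$. The algebra homomorphism
$$
\Fc\to\Fc\tensor\Fc,\qquad s_a\mapsto\sum_{i=0}^as_i\tensor s_{a-i}
$$
makes $R_k$ a commutative local algebra. Its maximal ideal $\mm_k$ consists of the linear forms which vanish at $1$, and $\mm_k^{k+1}=0$. This algebra is a truncation of the ring $R$ of \cite{Kausz}, \S5, which is the ring of quasi-symmetric functions (cf. \cite{Oesinghaus}). In the basis $M_{a_1,\dots,a_l}$ dual to the words $s_{a_1}\cdots s_{a_l}$ we have
\begin{equation}
\label{shuffle}
\begin{aligned}
M_aM_b&=M_{a,b}+M_{b,a}+M_{a+b},\\
M_aM_{b,i}&=M_{a,b,i}+M_{b,a,i}+M_{b,i,a}+M_{a+b,i}+M_{b,a+i}.
\end{aligned}
\end{equation}

Let $Z$ be a power of $\Pp^1$. By \cite{Iritani}, its big quantum product converges near $Q=t=0$. At $t=0$ each $S_a$ is a polynomial in $Q$, so by (S1) the $S_a$ converge as well. The product is semisimple on a dense open subset of the domain of convergence.

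\begin{definition}
An \emph{elementary point} is a power $Z$ of $\Pp^1$ together with a value of $(Q,t)$ in this dense open subset. A \emph{point} is a finite product of elementary points. We regard it as a value of the parameters of $\prod_jZ_j$ which lies on the locus $t=\sum_jt_j$.
\end{definition}

By Lemma \ref{products} (b) and \eqref{S product}, the product $*$, the four-point function $F$ and the operators $S_a$ are defined at every point. Formal identities between them can be evaluated there. At a point $x$ we thus have a semisimple Frobenius algebra with a basis $(f_c)$. The formulas \eqref{four point} hold at $x$; we only need the last one, which also follows directly by differentiating the associativity equation. We have linear forms
$$
m^x_{cd}:\Fc\to\C,\qquad w\mapsto(f_c,wf_d).
$$
They lie in $\mm_k$ for $c\neq d$, and in $1+\mm_k$ for $c=d$. By \eqref{S product},
\begin{equation}
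\label{entries}
m^{x\times x'}_{(c,c')(d,d')}=m^x_{cd}\cdot m^{x'}_{c'd'}.
\end{equation}

\begin{proposition}
\label{off diagonal}
For every $k\geq 0$, the forms $m^x_{cd}$ with $c\neq d$, taken at all points $x$, span $\mm_k$.
\end{proposition}

The proof is by induction on $k$. It uses the following lemma.

\begin{lemma}
\label{row}
Assume that Proposition \ref{off diagonal} holds for a given $k$. Then there are a point $x$ and a colour $c$ such that the forms $m^x_{cd}$ with $d\neq c$ span $\mm_k$. Likewise there are $x$ and $c$ such that the forms $m^x_{dc}$ with $d\neq c$ span $\mm_k$.
\end{lemma}

\begin{proof}
We may assume $k\geq 1$. Choose a finite list of forms $\nu_j=m^{x_j}_{c_jd_j}$ with $c_j\neq d_j$ which span $\mm_k$, and repeat each of them $k$ times. Put $x:=\prod_jx_j$, $c:=(c_j)$, $\eta_j:=m^{x_j}_{c_jc_j}$ and $\eta:=\prod_j\eta_j$. By \eqref{entries}, for every non-empty set $U$ of indices the element
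$$
\eta\prod_{j\in U}\nu_j\eta_j^{-1}
$$
is one of the forms $m^x_{cd}$ with $d\neq c$. The elements $\nu_j\eta_j^{-1}$ span $\mm_k/\mm_k^2$. Therefore their products of length between $1$ and $k$ span $\mm_k$. Since $\eta$ is a unit, the first assertion follows. The second is proved in the same way.
\end{proof}

\begin{proof}[Proof of Proposition \ref{off diagonal}]
For $k=0$ there is nothing to prove. Let $k\geq 1$. Let $P\in\Fc$ have degree $\leq k$ and no constant term, and suppose that $P$ acts diagonally at all points. We have to show that $P=0$.

For every power $Z$ of $\Pp^1$, the operator $P$ commutes with all operators $y*$ at the elementary points, hence identically over $\Lambda_Z$. Comparing weights, we see that the same is true for each homogeneous component of $P$. So by induction $P$ is homogeneous of degree $k$. Let $P(a_1,\dots,a_l)$ be the coefficient of $s_{a_1}\cdots s_{a_l}$ in $P$.

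\emph{Step 1.} Since the operator $P$ commutes with all multiplications, it is the multiplication by an element $y_0\in H^*(Z)\tensor\Lambda_Z$. We differentiate this identity. Define a linear map $D:\Fc\to\Fc\tensor\Fc$ by
$$
D(s_{a_1}\cdots s_{a_l}):=\sum_{i=1}^l
s_{a_1}\cdots s_{a_{i-1}}\tensor s_{a_i-1}s_{a_{i+1}}\cdots s_{a_l},
$$
and write $DP=\sum w'\tensor w''$. By (S1), the derivative of the operator $P$ in the direction $y$ is $\sum w'(y*)w''$. Now let $c,d,e$ be pairwise different colours at a point $x$. Take $y=f_e$ and compare the entries in row $c$ and column $d$. By \eqref{four point} we get
$$
\theta_e\sum m^x_{ce}(w')\,m^x_{ed}(w'')
=(f_c,(\partial_yy_0)*f_d)+F(f_c,f_d,f_e,y_0)=0.
$$

By induction and Lemma \ref{row}, there is a pair $(x_1,e_1)$ such that the forms $m^{x_1}_{c_1e_1}$ with $c_1\neq e_1$ span $\mm_{k-1}$. There is also a pair $(x_2,e_2)$ such that the forms $m^{x_2}_{e_2d_2}$ with $d_2\neq e_2$ span $\mm_{k-1}$. Take
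$$
x=x_1\times x_2,\qquad e=(e_1,e_2),\qquad c=(c_1,e_2),\qquad d=(e_1,d_2).
$$
By \eqref{entries}, $m^x_{ce}$ and $m^x_{ed}$ are the above forms multiplied by fixed units. Since $c_1$ and $d_2$ vary independently, $DP$ is annihilated by $\mm_{k-1}\tensor\mm_{k-1}$. In terms of coefficients this says
$$
P(\mathbf a,b+1,\mathbf a')+P(\mathbf a,1,b,\mathbf a')=0
$$
for $b\geq 1$ and all sequences $\mathbf a,\mathbf a'$ with $\mathbf a$ non-empty. By this rule every entry after the first can be split into ones. Hence there are numbers $\lambda(1),\dots,\lambda(k)$ with
$$
P(a_1,\dots,a_l)=(-1)^{l-1}\lambda(a_1).
$$

\emph{Step 2.} By \eqref{entries}, the product of two off-diagonal forms is an off-diagonal form. The product of two elements of $\mm_k$ depends only on their images in $\mm_{k-1}$. So by induction $P$ is annihilated by $\mm_k^2$. Evaluating the products \eqref{shuffle} on $P$ gives $\lambda(a+b)=\lambda(a)+\lambda(b)$. The first product gives this for $a+b=k$, and the second for $a+b<k$. Thus $\lambda(a)=a\lambda(1)$. This means that $P$ acts as $\lambda(1)$ times the coefficient of $u^k$ in
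$$
uS'(u)S(u)^{-1}.
$$

\emph{Step 3.} It remains to show that for $Z=\Pp^1$ this coefficient is not a multiplication operator. Let $\omega$ be the class of a point, let $t=\tau\omega$, and put $q:=Qe^\tau$. The quantum product is given by $\omega*\omega=q$. By (S3) we have $S(u)=\Sigma(u)\exp(u\tau\,\omega\cup)$, where $\Sigma(u)$ depends only on $q$. Therefore
$$
uS'S^{-1}=u\Sigma'\Sigma^{-1}+u\tau\,\Phi,
\qquad\text{where}\quad
\Phi:=\Sigma\circ(\omega\cup)\circ\Sigma^{-1}.
$$
Suppose that the coefficient of $u^k$ on the left commutes with $\omega*$. Since $q$ and $\tau$ are independent variables, the coefficient of $u^{k-1}$ in $\Phi$ is then a multiplication operator.

By (S1) and (S3) we have $q\partial_q(\Sigma\omega)=u\,\omega*\Sigma\omega$, with $\Sigma\omega=\omega$ at $q=0$. Hence $\Sigma\omega=I_0\,\omega+I_1$, where
$$
I_0=\sum_{j\geq 0}\frac{q^ju^{2j}}{(j!)^2},
\qquad
I_1=\sum_{j\geq 1}\frac{j\,q^ju^{2j-1}}{(j!)^2}.
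$$
By (S2) we have $(\Phi y,z)=(y,\Sigma(-u)\omega)\,(z,\Sigma(u)\omega)$. It follows that
\begin{align*}
(\Phi 1,\omega)-(\Phi\omega,1)&=2I_0I_1,\\
q\,(\Phi 1,1)-(\Phi\omega,\omega)&=qI_0^2+I_1^2.
\end{align*}
Both expressions on the left vanish if $\Phi$ is replaced by a multiplication operator. But every odd power of $u$ occurs in $I_0I_1$, and every even power occurs in $qI_0^2+I_1^2$. This contradiction shows that $\lambda(1)=0$, so $P=0$.
\end{proof}

\begin{corollary}
\label{faithful}
An element of $\Fc$ which acts as zero for all powers of $\Pp^1$ is zero.
\end{corollary}

\section{Relations between gravitational correlators}
\label{section relations}

In this section cohomology has complex coefficients, and $2g-2+n>0$.

\begin{definition}
\label{def relation}
For $\zeta=\alpha\tensor w_1\tensor\dots\tensor w_n\in\RH^*(\Mb_{g,n})\tensor\Fc^{\tensor n}$ and $y_i\in H^*(X)$ we put
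$$
\lla\zeta;y_1,\dots,y_n\rra^X:=
\int_{\Mb_{g,n}}\alpha\cdot\Omega^X_{g,n}(w_1y_1,\dots,w_ny_n)
\quad\in\Lambda_X,
$$
and we extend this linearly in $\zeta$. We call $\zeta$ a \emph{relation for $X$} if this expression vanishes for all $y_1,\dots,y_n$.
\end{definition}

The generating series of the generalised gravitational correlators of \cite{KM} and \cite{Kausz} are of this form. Indeed, by the theorem of Kontsevich and Manin \cite{KM}, the insertion $\tau_{d,e}$ at the $i$-th marking corresponds to $\sum_{a=0}^d\psi_i^{d+e-a}\tensor s_a$. Conversely, by the splitting axiom every $\lla\zeta;y_1,\dots,y_n\rra^X$ is a polynomial in such series and in genus zero two-point correlators, with indices contracted by the Poincar\'e pairing. This polynomial is read off from a presentation of $\alpha$ by decorated graphs. The usual universal equations say that two presentations of the same class give the same value. The question is thus whether a \emph{non-zero} $\zeta$ can be a relation for all $X$.

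Let
$$
N_{g,n}:=\Bigl\{\alpha\in\RH^*(\Mb_{g,n})\ \Big|\
\int\alpha\cdot\alpha'=0\ \text{ for all $\alpha'\in\RH^*(\Mb_{g,n})$}\Bigr\}.
$$

\begin{theorem}
\label{relations}
For $\zeta\in\RH^*(\Mb_{g,n})\tensor\Fc^{\tensor n}$ the following are equivalent.
\begin{itemize}
\item[(a)] $\zeta$ lies in $N_{g,n}\tensor\Fc^{\tensor n}$.
\item[(b)] $\zeta$ is a relation for every smooth projective variety whose Gromov-Witten classes are tautological.
\item[(c)] $\zeta$ is a relation for every power of $\Pp^1$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Theorem \ref{span}. Assume (c). For $n=0$, assertion (a) is immediate from Theorem \ref{span}. So let $n\geq 1$. Write
$$
\zeta=\sum_{\mathbf w}\alpha_{\mathbf w}\tensor w_1\tensor\dots\tensor w_n,
$$
where $\mathbf w=(w_1,\dots,w_n)$ runs through a finite set of $n$-tuples of words. Since (a) implies (c), we may omit the terms with $\alpha_{\mathbf w}\in N_{g,n}$. Suppose that some terms remain, and let $k$ be the maximum of their total degrees $|\mathbf w|:=\sum_i\deg w_i$.

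Let $Y$ and $Z$ be powers of $\Pp^1$. Let $y_0,\dots,y_n\in H^*(Y)$ and $z_0,\dots,z_n\in H^*(Z)$ be homogeneous. We differentiate the identity
$$
\lla\zeta;y_1\tensor z_1,\dots,y_n\tensor z_n\rra^{Y\times Z}=0
$$
in the direction $y_0\tensor z_0$ and then restrict to $t=t_Y\tensor 1+1\tensor t_Z$. We consider the weight with respect to the variables of $\Lambda_Z$ alone, and we extract the part of weight
$$
\sum_{i=0}^n\deg z_i+(g-1)\dim Z+k.
$$

By \eqref{S product}, a word $w$ acts as $1\tensor w$ plus terms whose second factor has smaller degree. If the derivative falls on a word, then by (S1) it lowers the degree of that word by one and inserts the operator $(y_0*)\tensor(z_0*)$. By \eqref{weight} the resulting terms have smaller weight than the one we extract. If the derivative falls on $\Omega^{Y\times Z}_{g,n}$, we apply \eqref{derivative} and Lemma \ref{products} (b). By \eqref{weight} the required weight is then attained only if $|\mathbf w|=k$, the words act entirely on the $z_i$, and we take the component $\Omega^{Z,0}$ of degree zero of $\Omega^Z$. We obtain
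$$
\sum_{|\mathbf w|=k}
\Bigl(\int\pi^*\alpha_{\mathbf w}\cdot\Omega^Y_{g,n+1}(y_1,\dots,y_n,y_0)\Bigr)\,
\Omega^{Z,0}_{g,n+1}(w_1z_1,\dots,w_nz_n,z_0)=0.
$$

Fix $Y$, the classes $y_i$ and a monomial in $\Lambda_Y$. Let $a_{\mathbf w}\in\C$ be the coefficient of this monomial in the integral. By Proposition \ref{off diagonal} and Lemma \ref{row}, there are a point $x$ and a colour $c$ such that the forms $m^x_{cd}$, now including $d=c$, span $R_k$. We evaluate the last identity at $x$, with $z_0=f_c$ and $z_i=f_{d_i}$. After division by a power of $\theta_c$ it becomes
$$
\sum_{|\mathbf w|=k}a_{\mathbf w}\prod_{i=1}^nm^x_{cd_i}(w_i)=0
\qquad\text{for all $d_1,\dots,d_n$.}
$$
Hence all $a_{\mathbf w}$ vanish.

So for $|\mathbf w|=k$ the class $\pi^*\alpha_{\mathbf w}$ is orthogonal to $\GW_{g,n+1}(\Pp^1)$. By Theorem \ref{span} this space contains $\psi_{n+1}\pi^*\alpha'$ for every $\alpha'\in\RH^*(\Mb_{g,n})$. Therefore
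$$
(2g-2+n)\int\alpha_{\mathbf w}\cdot\alpha'=0,
$$
and $\alpha_{\mathbf w}\in N_{g,n}$. This contradicts the choice of $k$.
\end{proof}

\begin{corollary}
\label{low genus}
If $\zeta$ is a relation for all smooth projective varieties, then $\zeta\in N_{g,n}\tensor\Fc^{\tensor n}$. If moreover $g\leq 1$, then $\zeta=0$.
\end{corollary}

\begin{proof}
The first assertion is part of Theorem \ref{relations}. For $g\leq 1$ the even cohomology of $\Mb_{g,n}$ is tautological, by \cite{Keel} and \cite{Petersen}. So $N_{g,n}=0$ by Poincar\'e duality.
\end{proof}

\begin{remark}
Keel and Petersen also show that for $g\leq 1$ the tautological ring is spanned by the classes of strata, and that all relations between these are induced by the WDVV relation on $\Mb_{0,4}$ and Getzler's relation on $\Mb_{1,4}$. Thus in genus zero and one every universal equation of the form considered here follows from these two relations and the standard expressions of the $\psi$- and $\kappa$-classes in terms of strata.
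\end{remark}

\begin{thebibliography}{ABPZ}

\bibitem[ABPZ]{ABPZ}
H. Arg\"uz, P. Bousseau, R. Pandharipande, D. Zvonkine:
\emph{Gromov-Witten theory of complete intersections via nodal invariants.}
J. Topol. 16 (2023).

\bibitem[Be]{Behrend}
K. Behrend:
\emph{The product formula for Gromov-Witten invariants.}
J. Algebraic Geom. 8 (1999).

\bibitem[BP]{BP}
P. Belorousski, R. Pandharipande:
\emph{A descendent relation in genus 2.}
Ann. Scuola Norm. Sup. Pisa 29 (2000).

\bibitem[Du]{Dubrovin}
B. Dubrovin:
\emph{Geometry of 2D topological field theories.}
In: Lecture Notes in Math. 1620, Springer, 1996.

\bibitem[FP]{FP}
C. Faber, R. Pandharipande:
\emph{Relative maps and tautological classes.}
J. Eur. Math. Soc. 7 (2005).

\bibitem[Ge]{Getzler}
E. Getzler:
\emph{Intersection theory on $\Mb_{1,4}$ and elliptic Gromov-Witten invariants.}
J. Amer. Math. Soc. 10 (1997).

\bibitem[Gi]{Givental}
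A. Givental:
\emph{Gromov-Witten invariants and quantization of quadratic Hamiltonians.}
Mosc. Math. J. 1 (2001).

\bibitem[GP1]{GP1}
T. Graber, R. Pandharipande:
\emph{Localization of virtual classes.}
Invent. Math. 135 (1999).

\bibitem[GP2]{GP2}
T. Graber, R. Pandharipande:
\emph{Constructions of nontautological classes on moduli spaces of curves.}
Michigan Math. J. 51 (2003).

\bibitem[Ir]{Iritani}
H. Iritani:
\emph{Convergence of quantum cohomology by quantum Lefschetz.}
J. Reine Angew. Math. 610 (2007).

\bibitem[Ja]{Janda}
F. Janda:
\emph{Gromov-Witten theory of target curves and the tautological ring.}
Michigan Math. J. 66 (2017).

\bibitem[Kf]{Kaufmann}
R. Kaufmann:
\emph{The tensor product in the theory of Frobenius manifolds.}
Internat. J. Math. 10 (1999).

\bibitem[Ka]{Kausz}
I. Kausz:
\emph{A cyclic operad in the category of Artin stacks and gravitational correlators.}
arXiv preprint, 2008.

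\bibitem[Ke]{Keel}
S. Keel:
\emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero.}
Trans. Amer. Math. Soc. 330 (1992).

\bibitem[KL]{KL}
T. Kimura, X. Liu:
\emph{A genus-3 topological recursion relation.}
Comm. Math. Phys. 262 (2006).

\bibitem[KM]{KM}
M. Kontsevich, Yu. Manin:
\emph{Relations between the correlators of the topological sigma-model coupled to gravity.}
Comm. Math. Phys. 196 (1998).

\bibitem[LP]{LP}
M. Levine, R. Pandharipande:
\emph{Algebraic cobordism revisited.}
Invent. Math. 176 (2009).

\bibitem[LW]{LW}
X. Liu, C. Wang:
\emph{An AI-generated proof of Virasoro conjecture for Gromov-Witten invariants.}
arXiv:2612.22837.

\bibitem[MR]{MR}
D. Maulik, D. Ranganathan:
\emph{Gromov-Witten theory, degenerations, and the tautological ring.}
arXiv:2510.04779.

\bibitem[Oe]{Oesinghaus}
J. Oesinghaus:
\emph{Quasisymmetric functions and the Chow ring of the stack of expanded pairs.}
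Res. Math. Sci. 6 (2019).

\bibitem[PPZ]{PPZ}
R. Pandharipande, A. Pixton, D. Zvonkine:
\emph{Relations on $\Mb_{g,n}$ via 3-spin structures.}
J. Amer. Math. Soc. 28 (2015).

\bibitem[Pe]{Petersen}
D. Petersen:
\emph{The structure of the tautological ring in genus one.}
Duke Math. J. 163 (2014).

\bibitem[PT]{PT}
D. Petersen, O. Tommasi:
\emph{The Gorenstein conjecture fails for the tautological ring of $\Mb_{2,n}$.}
Invent. Math. 196 (2014).

\bibitem[Te]{Teleman}
C. Teleman:
\emph{The structure of 2D semi-simple field theories.}
Invent. Math. 188 (2012).

\end{thebibliography}

\end{document}
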